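\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{c_{\mathrm J}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The approach to jamming for diffusing spheres]{The approach to jamming\\ in the adsorption of diffusing spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard spheres diffuse from a reservoir towards a plane, are reflected by the spheres already deposited, and stick where they first touch the plane. Let $\theta(t)$ be the fraction of the plane covered at time $t$. We construct this process in infinite volume and prove that $\theta(\infty)-\theta(t)\sim\cJ\,t^{-2/3}$ with $0<\cJ<\infty$, as predicted by Schaaf, Johner and Talbot in 1991. The asymptotic relation holds also for the derivative, and $\cJ$ is identified in terms of a three-point contact density. The main step is to show that the holes which survive to a large time were formed at bounded times. We describe a small hole by its contacts with a thin annulus, and estimate each contact by a gradient bound that is uniform over all configurations. A hole can be narrowed at a late time at most three times, and only if a second small hole lies at unit distance from it.
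\end{abstract}

\maketitle

\section{Introduction}

\subsection{Adsorption of diffusing spheres}

In random sequential adsorption (RSA), particles are proposed at uniform positions on a substrate and are kept if they overlap no earlier particle. Diffusion RSA is the variant in which a particle has to reach the substrate by Brownian motion, avoiding the particles that are already there \cite{SJT,Se92,BCST}. It is a basic model for the irreversible adsorption of colloids and proteins; see \cite[Section~V]{TTVV}. We use its steady-state formulation, in which the concentration of particles in the fluid is in equilibrium with the current deposit.

The spheres have diameter $1$. A \emph{configuration} is a set $X\subset\R^2$ whose points, the \emph{particles}, are at mutual distances at least $1$. Put $d_X:=\dist(\cdot,X)$. The \emph{available set} is $A_X:=\{d_X>1\}$, and its components are the \emph{holes}. Fix the height $L\ge2$ of the reservoir. The centre of a diffusing sphere moves in
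\[
\Omega_X:=\{(x,z)\in\R^2\times(0,L):\ d_X(x)^2+z^2>1\}.
\]
The concentration $u_X$ is the solution, with values in $[0,1]$, of
\begin{equation}\label{e:pde}
\Delta u=0\text{ in }\Omega_X,\quad u=1\text{ on }\{z=L\},\quad u=0\text{ on }A_X\times\{0\},\quad\partial_\nu u=0\text{ on the spheres}.
\end{equation}
The \emph{flux} is $j_X:=\partial_zu_X(\cdot,0)$ on $A_X$, and $j_X:=0$ elsewhere. Diffusion RSA is the Markov process $(X_t)$, started from $X_0=\emptyset$, in which a particle is added in $dy$ at rate $j_{X_t}(y)\,dy$. These rates are unbounded and have infinite range; the process is constructed in Proposition~\ref{p:process}. Its \emph{coverage} $\theta(t):=\frac\pi4\E\,\#(X_t\cap[0,1]^2)$ satisfies
\[
\theta'(t)=\tfrac\pi4\,I(t),\qquad I(t):=\E[j_{X_t}(0)],
\]
and increases to the \emph{jamming limit} $\theta(\infty)$.

For ordinary RSA on the line, R\'enyi's solution \cite{Re58} gives a deficit $\theta(\infty)-\theta(t)$ of order $1/t$. In the plane, Feder \cite{Fe80} observed the order $t^{-1/2}$, which Pomeau \cite{Po80} and Swendsen \cite{Sw81} explained heuristically. Schaaf, Johner and Talbot \cite{SJT} predicted that diffusion changes the exponent to $2/3$; see also \cite[(45)]{TTVV}, and \cite{Kr} for a heuristic treatment in general dimension. Laws of large numbers and central limit theorems are known for ordinary RSA and for related models with local rules, such as ballistic deposition \cite{Pe01,Pe01b,PY02,SPY07}. They do not apply to \eqref{e:pde}, and we know of no earlier rigorous result on the kinetics of diffusion RSA in the plane. We prove the predicted law.

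\begin{theorem}[The $t^{-2/3}$ law]\label{t:main}
For every $L\ge2$ there is a constant $\cJ\in(0,\infty)$, given by \eqref{e:constant}, such that as $t\to\infty$
\[
\theta(\infty)-\theta(t)\ \sim\ \cJ\,t^{-2/3},\qquad\theta'(t)\ \sim\ \tfrac23\,\cJ\,t^{-5/3}.
\]
In particular $\theta'(t)\sim\frac23\cJ^{-3/2}\bigl(\theta(\infty)-\theta(t)\bigr)^{5/2}$.
\end{theorem}

\subsection{Early contacts}

The argument behind the prediction is short. A hole of diameter $\eps$ lies at the bottom of a funnel between three spheres, whose width at height $z$ is about $\eps+z^2$. It is therefore filled at a rate of order $\eps^{3/2}$, and the holes left at time $t$ are those with $\eps\lesssim t^{-2/3}$. One then assumes that, after some fixed time, the holes no longer interact and their sizes have a positive finite density at $0$.

This assumption is what has to be proved. At arbitrarily late times, a particle landing in one hole can cut a piece off another hole and make it much smaller. The next theorem says that such events do not contribute at leading order. For $\Lambda\ge1$, let $N_\Lambda(t)$ be the number of particles $a\in X_\Lambda$ with $1<|a|\le1+\Lambda t^{-2/3}$.

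\begin{theorem}[Three early contacts]\label{t:early}
There is $C=C(L)$ such that $I(t)\le Ct^{-5/3}$ for $t\ge1$. Moreover,
\[
\lim_{\Lambda\to\infty}\ \limsup_{t\to\infty}\ t^{5/3}\Bigl(I(t)-\E\bigl[j_{X_t}(0)\wedge\Lambda t^{1/3};\ N_\Lambda(t)\ge3\bigr]\Bigr)=0 .
\]
\end{theorem}

\subsection{The constant}\label{s:constant}

For points $y=(y_1,y_2,y_3)$ and times $s=(s_1,s_2,s_3)$ with $0<s_1<s_2<s_3$, let $X^{y,s}$ be the process modified as follows: at time $s_i$, a particle is inserted at $y_i$ if that point is available. Put $W^{y,s}:=\prod_ij_{X^{y,s}_{s_i-}}(y_i)$. For a triple $n$ of unit vectors, the \emph{contact density} is
\[
\rho(n):=\int_{0<s_1<s_2<s_3}\E\bigl[W^{n,s};\ X^{n,s}_\infty\cap B(0,1)=\emptyset\bigr]\,ds .
\]
We shall see that, for almost every $n$ with $\rho(n)>0$, the origin is interior to the convex hull of $n$. Let $\alpha_1,\alpha_2,\alpha_3$ then be its barycentric coordinates, and let $\Sigma(n)$ be the area of the triangle $\{v:n_i\cdot v\le1,\ i=1,2,3\}$. With $dn$ the product of arc lengths,
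\begin{equation}\label{e:constant}
\cJ=\frac{\pi^{5/3}\,\Gamma(5/3)}{16}\int\frac{\rho(n)\,dn}{\alpha_1\alpha_2\alpha_3\,\Sigma(n)^{5/3}} .
\end{equation}

\subsection{Strategy}

If the origin lies in a small hole, then at least three particles lie just outside the unit circle. We bound the rate at which each of these contacts arrives. The flux is unbounded, but a gradient estimate shows that an annulus of width $w$ around an available point receives flux $O(w)$, whatever the configuration (Lemma~\ref{l:price}). Three contacts of width $\eps$ that arrive at bounded times thus have probability $O(\eps^3)$, and the flux at the origin is then about $\eps^{-1/2}$. With $\eps=t^{-2/3}$ this gives $t^{-5/3}$.

A contact that arrives at a late time is more likely to be close, because the flux is by then concentrated in small holes. We compensate for this by the contacts that the hole must already have had. A lemma on convex polygons shows that the compensation is sufficient, since there are at most three late cuts (Lemma~\ref{l:late}). What is still missing is a factor that decays with the time of the last cut. It comes from the second hole, in which the cutting particle lands. That hole also has three contacts, and it can share only two of them with the first (Lemma~\ref{l:second}).

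By Theorem~\ref{t:early}, it then suffices to consider a triangular hole that is cut off from all others at a bounded time. Its filling rate is computed by averaging the concentration over the sections of its funnel.

\subsection{Scope and organization}

The proofs rely on standard elliptic theory, the compensation formula for Poisson processes, and Khasminskii's lemma \cite{Kh59}. Three techniques are borrowed. Guillaume \cite[Sections~2 and~6]{Gu} bounds the number of almost closed holes of the planar Wiener sausage through their contacts with a thin annulus around a grid point, multiplying one harmonic estimate per contact; we use this method in Section~\ref{s:pricing}. Our gradient estimate is a version, uniform over configurations, of the bound of Bao, Li and Yin \cite{BLY} for nearly touching insulators, and we prove it by the maximum principle, as Weinkove \cite{We} did for two balls. The process is constructed in the manner of Garcia and Kurtz \cite{GK}.

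Section~\ref{s:geometry} is deterministic plane geometry. Section~\ref{s:flux} states the properties of \eqref{e:pde}, which are proved in Appendix~\ref{s:appendix}, and draws two consequences. Section~\ref{s:process} constructs the process. Theorem~\ref{t:early} is proved in Sections~\ref{s:pricing} and~\ref{s:early}, and Theorem~\ref{t:main} in Sections~\ref{s:funnel} and~\ref{s:main}. Section~\ref{s:remarks} describes the limits of the result.

\noindent\emph{Conventions.} The letters $C,c$ stand for positive constants depending only on $L$, unless said otherwise. We put $\eta:=1/100$. Balls $B(x,R)$ are open, and $U(x,w):=\{y:\bigl||y-x|-1\bigr|\le w\}$. A \emph{dyadic} number is an integer power of $2$. The space $\cX$ of configurations is compact for the topology of local convergence. The function
\[
f_X:=\min(d_X^2-1,\,1)
\]
depends continuously on $X$, locally uniformly, and it determines $A_X$ and $\Omega_X$.

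\section{Deterministic geometry of the holes}\label{s:geometry}

\subsection{The polygon at an available point}

\begin{definition}[Gaps and polygons]
Let $x\in A_X$. The \emph{gap} of a particle $a$ at $x$ is $g_a:=|a-x|-1>0$, and its direction is $n_a:=(a-x)/|a-x|$. The \emph{polygon} at $x$ is
\[
H=H_X(x):=\{v:\ |v|\le1,\ n_a\cdot v\le g_a\text{ for all }a\in X\}.
\]
Let $\ell:=\max_H|v|$, let $m\le\ell$ be the inradius of $H$, and put
\[
q:=m/\ell,\qquad r:=\ell^{2/3}m^{1/3}=\ell q^{1/3}.
\]
A \emph{defining family} is a subset of $X$ that gives the same polygon. Its three smallest gaps are written $\gamma_1\le\gamma_2\le\gamma_3$, with the value $\infty$ for missing ones.
\end{definition}

The polygon, and with it $\ell$, $m$ and $r$, decreases when particles are added.

\begin{lemma}[The polygon]\label{l:poly}
Let $H=H_X(x)$, and fix a defining family.
\begin{itemize}
\item[(a)] We have $m\ge\min(1,d_X(x)-1)$. For $v\in H$,
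\[
d_X(x+v)\ge1+\dist(v,\partial H),\qquad d_X(x+v/2)^2\ge1+|v|^2/4 .
\]
\item[(b)] $H$ contains a disc of radius $\min(\gamma_2/2,1/4)$ with $0$ on its boundary.
\item[(c)] If $\ell\le1/2$, then $\gamma_3\le\ell$ and $\gamma_2\le2m$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear. For every particle $a$,
\begin{equation}\label{e:pyth}
|x+v-a|^2=(1+g_a-n_a\cdot v)^2+(n_a^\perp\cdot v)^2 .
\end{equation}
This gives the other two claims of (a), because $g_a-n_a\cdot v/2\ge|n_a\cdot v|/2$ on $H$. For (b), centre the disc in the direction opposite to the nearest particle of the family. The intersection of two half-planes containing $0$ contains a ray from $0$, so $\ell\ge\min(\gamma_3,1)$. With (b), this gives (c).
\end{proof}

\begin{definition}[Fine configurations]
$X$ is \emph{$\delta$-fine} if $r(H_X(x))\le\delta$ for all $x\in A_X\cap B(0,5)$.
\end{definition}

If $X$ is $\delta$-fine and $\delta<1$, then Lemma~\ref{l:poly}(a) gives
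\begin{equation}\label{e:fine}
d_X\le1+\delta\ \text{ on }B(0,5),\qquad\ell(H_X(x))\le4\sqrt\delta\ \text{ for }x\in A_X\cap B(0,4).
\end{equation}

\subsection{Cutting a small hole}

\begin{lemma}[One cut]\label{l:cut}
Let $H$ be a polygon with $\ell\le1/2$, and fix a defining family. Let $H':=H\cap\{n\cdot v\le g\}\ne H$, where $|n|=1$ and $g>0$, and let $\ell',m',q'$ refer to $H'$. Then
\[
\frac{\max(g,\gamma_3)}{r}\ \le\ 3\,q^{-1/3}\min\Bigl(1,\frac q{q'}\Bigr).
\]
\end{lemma}

\begin{proof}
The claim is that $\max(g,\gamma_3)\le3\min(\ell,m/q')$. The new line meets $H'$, so $g\le\ell'$, and $\ell'=m'/q'\le\min(\ell,m/q')$. Also $\gamma_3\le\ell$. It remains to prove $\gamma_3\le3m/q'$ when $\gamma_3>3\ell'$.

Let $V$ be the intersection of the two half-planes with gaps $\gamma_1,\gamma_2$. It coincides with $H$ in $\overline B(0,\gamma_3)$. The convex set $V\cap\{n\cdot v\le g\}$ thus meets this disc in $H'\subset\overline B(0,\ell')$, and so it equals $H'$. Hence $V$ is a wedge whose apex belongs to $H'$. Dilate $H'$ about the apex by the factor $\gamma_3/(3\ell')>1$. The image lies in $V\cap\overline B(0,\gamma_3)\subset H$, so $m\ge\gamma_3m'/(3\ell')=\gamma_3q'/3$.
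\end{proof}

In the next two lemmas $\delta_0>0$ is a sufficiently small absolute constant.

\begin{lemma}[Late cuts]\label{l:late}
Let $Y$ be $\delta$-fine, with $\delta\le\delta_0$. Let $Y_k:=Y\cup\{b_1,\dots,b_k\}$ for $0\le k\le p$, where $b_k\in A_{Y_{k-1}}$ and $0\in A_{Y_p}$. Suppose that the polygons $H^k:=H_{Y_k}(0)$ are strictly decreasing. Let $e_k$ be the larger of $|b_k|-1$ and the third smallest gap of $Y_{k-1}$ at $0$. Then $p\le3$, $e_k\le4\sqrt\delta$, and
\[
\prod_{k=1}^p\frac{e_k}{r(H^{k-1})}\ \le\ C\,q(H^p)^{-2/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:fine}, $\ell(H^0)\le4\sqrt\delta$. So all the $b_k$, and at least three particles of $Y$, have gaps at most $4\sqrt\delta$. Seen from $0$, any two particles with such gaps are at an angle at least $\pi/3-o(1)$, where $o(1)$ refers to $\delta_0\to0$. There are therefore at most six of them, and $p\le3$.

Suppose that $p=3$. The six particles are then close to the vertices of a regular hexagon. If two of the $b_k$ were neighbours in it, they would form with $0$ an almost equilateral triangle of side $1$ with vertices in $A_Y$. The unit discs about these vertices cover the disc of radius $1.1$ about the centroid. Indeed, for an exactly equilateral triangle, a point at distance $R\le1.1$ from the centroid has squared distance at most $R^2+\frac13-R/\sqrt3<0.91$ from the nearest vertex. So $d_Y\ge1.1$ at the centroid, contrary to \eqref{e:fine}. Hence the $b_k$ alternate with the particles of $Y$, the polygon $H^0$ is an almost equilateral triangle, and $q(H^0)\ge c$.

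Write $q_k:=q(H^k)$, and let $P_k$ be the product of the first $k$ factors. If $P_{k-1}\le Cq_{k-1}^{-\alpha}$ with $0\le\alpha\le2/3$, then Lemma~\ref{l:cut} and $\min(1,x)\le x^{\alpha+1/3}$ give $P_k\le3Cq_k^{-\alpha-1/3}$. If $p\le2$, start from $P_0=1$. If $p=3$, start from $P_1\le3q_0^{-1/3}\le C$. In both cases at most two steps are needed.
\end{proof}

\begin{lemma}[The second hole]\label{l:second}
In the setting of Lemma~\ref{l:late}, let $p\ge1$. There is a point $x'\in\delta\mathbb Z^2\cap U(0,9\sqrt\delta)$ such that $d_Y(x')\ge1-\delta$ and $U(x',10\delta)$ contains three particles of $Y$. At most two of them lie in $U(0,\eta)$.
\end{lemma}

\begin{proof}
The polygon $H_Y(b_1)$ has $\ell\le4\sqrt\delta$ and $m\le\delta$. Like every bounded convex polygon, it has a largest inscribed disc that touches three sides. Let $v$ be its centre. By \eqref{e:pyth}, the three corresponding particles have gaps at most $m+|v|^2/2\le9\delta$ at the available point $b_1+v$. Take for $x'$ a nearest point of $\delta\mathbb Z^2$. Since $|x'|$ is close to $1$, the set $U(x',10\delta)\cap U(0,\eta)$ is the union of two sets of diameter less than $1$.
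\end{proof}

\subsection{Circles around an available point}

\begin{lemma}[Transversality]\label{l:trans}
Let $S$ be a circle with centre $x$ and radius in $[1-\eta,1+\eta]$, where $d_X(x)\ge1-\eta$. Let $\gamma_2(y)$ be the second smallest gap of $X$ at $y$. For every $s>0$, the set $\{y\in S\cap A_X:\gamma_2(y)\le s\}$ has length at most $Cs$.
\end{lemma}

\begin{proof}
We may assume $s\le\eta$. Let $y$ be in the set, with nearest particles $a,a'$. By the law of cosines, the directions from $y$ to $x$, $a$ and $a'$ make pairwise angles at least $55^\circ$. Hence one of the two particles, say $a$, makes an angle in $[55^\circ,155^\circ]$ with the direction of $x$. The derivative of $|\cdot-a|$ along $S$ at $y$ then has modulus at least $\sin25^\circ$. This function is monotone on each of two half-circles. So, for a given $a$, the points $y$ with this property and with $1<|y-a|\le1+s$ have total length at most $2s/\sin25^\circ$. The number of particles in $B(x,3)$ is bounded.
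\end{proof}

\section{The flux estimates}\label{s:flux}

We understand \eqref{e:pde} in the weak sense: $u$ is in $H^1$ on bounded parts of $\Omega_X$, it has the prescribed boundary values along almost every vertical line, and $\int\nabla u\cdot\nabla\phi=0$ for every $\phi\in H^1(\Omega_X)$ of bounded support that vanishes on the two Dirichlet parts. Put
\[
\chi(x):=e^{-|x|/(4L)},\qquad\Phi_X:=\int_{\R^2}j_X\,\chi^2 .
\]

\begin{proposition}[The concentration]\label{p:pde}
For every $X\in\cX$, problem \eqref{e:pde} has a unique solution $u$. Its odd extension in $z$ is harmonic in $\widetilde\Omega_X:=\{|z|<L,\ z^2+f_X(x)>0\}$, and the following hold.
\begin{itemize}
\item[(a)] If $P=(x,z)$, $|z|\le1/2$ and $0<R^2\le\min(1,z^2+f_X(x))$, then $|\nabla u|\le C/R$ on $\widetilde\Omega_X\cap B(P,R/2)$.
\item[(b)] $j_X\ge1/L$ on $A_X$.
\item[(c)] Let $\phi\in H^1(\Omega_X)$ be bounded, of bounded support, zero on $\{z=L\}$ and continuous up to $A_X\times\{0\}$. Then $\int_{\Omega_X}\nabla u\cdot\nabla\phi=-\int j_X\,\phi(\cdot,0)$. Moreover $\int_{\Omega_X}\chi^2|\nabla u|^2\le2\Phi_X$.
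\item[(d)] If $X_k\to X$, then $j_{X_k}\to j_X$ locally uniformly on $A_X$ and in $L^1_{\mathrm{loc}}(\R^2)$.
\item[(e)] There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, if $|f_X-f_{X'}|\le s$ on $B(x,R)$, then $\int_{B(x,1)}|j_X-j_{X'}|\le Ce^{-cR}+\omega(s)$.
\end{itemize}
\end{proposition}

This is proved in Appendix~\ref{s:appendix}, independently of the rest of the paper.

If $d_X(x)\ge1+s$ with $s\le1/4$, then (a) with $R^2=2s$ gives $j_X\le Cs^{-1/2}$ on $\overline B(x,s)$. Hence, for every unit square $Q$ and $\delta\le1$,
\begin{equation}\label{e:local}
\int_Qj_X^{3/2}\le C,\qquad\int_{Q\cap\{d_X\le1+\delta\}}j_X\le C\sqrt\delta .
\end{equation}
Applied to the disc of Lemma~\ref{l:poly}(b), the same bound gives, for $y\in A_X$ and any defining family at $y$,
\begin{equation}\label{e:gamma}
j_X(y)\le C(\gamma_2\wedge1)^{-1/2}.
\end{equation}

\begin{lemma}[The price of a contact]\label{l:price}
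Let $d_X(x)\ge1-\eta$ and $w,w',\delta\in(0,\eta]$.
\begin{itemize}
\item[(a)] $\int_{U(x,w)}j_X\le Cw$, and $\int_Sj_X^{3/2}\le C$ for every circle $S$ as in Lemma~\ref{l:trans}.
\item[(b)] If $d_X\le1+\delta$ on $B(x,2)$, then $\int_{U(x,w)}j_X\le Cw\sqrt\delta$.
\item[(c)] If $1/2\le|x-x'|\le3/2$, then $\int_{U(x,w)\cap U(x',w')}j_X\le Cw\sqrt{w'}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:gamma} and Lemma~\ref{l:trans}, the set $S\cap\{j_X>K\}$ has length at most $CK^{-2}$. This gives $\int_Sj_X^{3/2}\le C$, and $\int_Ej_X\le C|E|^{1/2}$ for every Borel set $E\subset S$ of length $|E|$. In case (b), Lemma~\ref{l:poly}(a),(b) gives $\gamma_2\le2\delta$ on $S\cap A_X$, so this set has length at most $C\delta$. In case (c), $S$ crosses $U(x',w')$ transversally, in a set of length at most $Cw'$. Now integrate over the radius of $S$.
\end{proof}

\begin{lemma}[Conductance of a hole]\label{l:cond}
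There is $C_1$ such that $r(H_X(x))^{3/2}\le C_1\Phi_X$ for all $X$ and all $x\in A_X\cap B(0,5)$.
\end{lemma}

\begin{proof}
The polygon contains a triangle of base $2m$ and height $\ell/2$. So, in suitable coordinates, $A_X$ contains the rectangle $(0,\ell/4)\times(-m/2,m/2)$, which lies within distance $1$ of $x$. Put $h(z):=(m+\min(z,1)^2)/2$. For $0<y_1<\ell/4$ and $|y_2|<1$, the curve $z\mapsto(y_1,y_2h(z),z)$ lies in $\Omega_X$, because $(1-z^2/2)^2+z^2\ge1$. Along it $u$ goes from $0$ to $1$. By the Cauchy--Schwarz inequality,
\[
1\le2\int_0^L|\nabla u|^2h\,dz\int_0^L\frac{dz}h\le\frac C{\sqrt m}\int_0^L|\nabla u|^2h\,dz .
\]
Integrate over $(y_1,y_2)$, noting that $h$ is the Jacobian. This gives $r^{3/2}=\ell\sqrt m\le C\int\chi^2|\nabla u|^2$, and Proposition~\ref{p:pde}(c) concludes.
\end{proof}

\section{The process and two elementary estimates}\label{s:process}

Let $\Pi$ be a Poisson process of unit intensity on $\R^2\times(0,\infty)\times(0,\infty)$. Consider the equation
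\begin{equation}\label{e:sde}
X_t=X_0\cup\{y:\ (y,s,h)\in\Pi,\ s\le t,\ h<j_{X_{s-}}(y)\}.
\end{equation}

\begin{proposition}[Construction]\label{p:process}
For each $X_0\in\cX$, equation \eqref{e:sde} has a unique adapted solution. If $X_0^k\to X_0$, the solutions driven by the same $\Pi$ satisfy $X_t^k\to X_t$ in probability for every $t$.
\end{proposition}

\begin{proof}
If $\Pi$ is restricted to a disc, the total rate is bounded by \eqref{e:local}, and the solution is built jump by jump. Consider two solutions $X,X'$, possibly with such restrictions and with different initial states. For a unit lattice square $Q$, let $\pi_Q(t)$ be the probability that some point of $\Pi$ over $Q$ has been accepted by exactly one of them by time $t$. If $Q$ lies in both discs, then $\pi_Q(t)\le\E\int_0^t\int_Q|j_{X_s}-j_{X'_s}|$. Now $f_{X\cup Y}=\min(f_X,f_Y)$, and $f_Y(x)$ depends only on $Y\cap B(x,2)$. Apply Proposition~\ref{p:pde}(e) at the centre $x_Q$ of $Q$, with a radius limited by $R$ and by the distance to the nearest disagreement. For every $R$ this gives
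\[
\pi_Q(t)\le C\int_0^t\sum_{Q'}e^{-c\dist(Q,Q')}\pi_{Q'}(s)\,ds+Cte^{-cR}+t\,\omega\Bigl(\sup_{B(x_Q,R)}|f_{X_0}-f_{X_0'}|\Bigr).
\]
Take a sequence of such pairs whose discs exhaust the plane and whose initial states have a common limit. Then $\pi(t):=\sup_Q\limsup\pi_Q(t)$ satisfies $\pi(t)\le C\int_0^t\pi$, so $\pi=0$. This proves uniqueness and continuity in $X_0$. It also shows that the restricted solutions converge as the disc grows, and their limit solves \eqref{e:sde} by Proposition~\ref{p:pde}(d).
\end{proof}

By uniqueness, the process is strong Markov and commutes with translations. We write $\E_X$ when it starts from $X$. For $X_0=\emptyset$, we have $I(t)=\E\int_{[0,1]^2}j_{X_t}$. This is continuous in $t$ by Proposition~\ref{p:pde}(d), and $\theta'=\frac\pi4I$ by the compensation formula. Put
\[
Z:=\int_0^\infty\Phi_{X_s}\,ds .
\]

\begin{lemma}[Holes become small]\label{l:small}
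There is $c_0>0$ such that, for every initial state $X$:
\begin{itemize}
\item[(a)] $\E_X[e^{c_0Z}]\le2$;
\item[(b)] on $\{C_1Z\le\lambda\}$, both $X_{s-}$ and $X_s$ are $(\lambda/s)^{2/3}$-fine for all $s>0$;
\item[(c)] $\E_X[\Phi_{X_s}]\le Cs^{-1/4}$ for $s\ge1$, and almost surely $d_{X_\infty}\le1$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
By the compensation formula, $\E_X[Z]\le\E_X\sum_{a\in X_\infty}\chi(a)^2\le C$. Khasminskii's lemma states that a nonnegative additive functional of this form with mean at most $1/2$ from every state has exponential moment at most $2$. This is (a). Since polygons decrease with time, Lemma~\ref{l:cond} gives $s\,r(H_{X_{s-}}(x))^{3/2}\le C_1Z$, which is (b). By (b), \eqref{e:fine} and translation, the probability that $d_{X_s}>1+\delta$ somewhere in a given unit square is at most $C/(s\delta^{3/2})$. This gives the last claim of (c). The first follows from \eqref{e:local} with $\delta=s^{-1/2}$.
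\end{proof}

\begin{lemma}[Successive arrivals]\label{l:chain}
For $1\le i\le k$, let $J_i$ be a time interval, and let $E_i\subset\R^2$ and $\mathcal G_i\subset\cX$ be Borel sets, with $E_i$ bounded and $\int_{E_i}j_X\le\nu_i$ for $X\in\mathcal G_i$. Let $\mathcal A$ be the event that there are distinct particles $a_i\in E_i$, arriving at times $t_i\in J_i$ with $X_{t_i-}\in\mathcal G_i$. Then
\[
\E\bigl[e^{c_0Z};\mathcal A\bigr]\le k!\,2^{k+1}\prod_{i=1}^k\nu_i|J_i| .
\]
\end{lemma}

\begin{proof}
Fix the order of arrival, say $t_1<\dots<t_k$. We prove the bound without $k!$, for all initial states and all intervals, by induction on $k$. The case $k=0$ is Lemma~\ref{l:small}(a). For the inductive step, sum over the possible particles $a_1$ and apply the strong Markov property at $t_1$. The inductive hypothesis bounds the expectation after $t_1$. By the compensation formula, the remaining factor is
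\[
\E\sum_{a_1}\exp\Bigl(c_0\int_0^{t_1}\Phi_{X_s}\,ds\Bigr)\le\nu_1|J_1|\,\E[e^{c_0Z}]\le2\nu_1|J_1| .\qedhere
\]
\end{proof}

We call $\nu_i|J_i|$ the \emph{price} of the particle $a_i$.

\section{Pricing the contacts}\label{s:pricing}

From now on $X_0=\emptyset$, unless another initial state is indicated. Fix a large $t$ and a large dyadic constant $\tau_0$. On the event $\{0\in A_{X_t}\}$, write $H_s:=H_{X_s}(0)$ for $s\le t$. Let $\sigma$ be the last time in $[0,t]$ at which $H_s$ changes, or $0$ if there is none.

\begin{definition}[Classes]
For dyadic $\lambda,\tau,\bar\ell,\bar m$, the \emph{class} $\cE=\cE(\lambda,\tau,\bar\ell,\bar m)$ is the event that $0\in A_{X_t}$ and that these four numbers are the least dyadic upper bounds of
\[
\max(1,C_1Z),\qquad\max(\tau_0,\sigma/\lambda),\qquad\ell(H_t),\qquad m(H_t),
\]
respectively. Put $\bar q:=\bar m/\bar\ell\le1$ and $\bar r:=\bar\ell\,\bar q^{1/3}$.
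\end{definition}

\begin{proposition}[Per-class bound]\label{p:class}
There is $\kappa>0$ such that, for all large $t$, every class with $\lambda\le\sqrt t$, and every $w>0$,
\[
\Prob\bigl[\cE,\ j_{X_t}(0)>w^{-1/2}\bigr]\ \le\ Ce^{-c\lambda}\,\tau^{-\kappa}\,(w\wedge\bar m)^2\,\bar\ell\,\min(\bar q^{-2/3},\tau^2).
\]
\end{proposition}

\begin{proof}
We work on the event in question. By Lemma~\ref{l:small}(b) and \eqref{e:fine}, $\bar\ell\le8t^{-1/6}$ is small. By Lemma~\ref{l:poly}(c) and \eqref{e:gamma}, every defining family of $H_t$ satisfies
\begin{equation}\label{e:three}
\gamma_1,\gamma_2\le C(w\wedge\bar m),\qquad\gamma_3\le\bar\ell .
\end{equation}
Since $C_1Z>\lambda/2$ when $\lambda>1$, each use of Lemma~\ref{l:chain} gives a factor $Ce^{-c\lambda}$, which absorbs powers of $\lambda$.

If $\tau=\tau_0$, the particles that arrive by time $\sigma\le\lambda\tau_0$ form a defining family. By Lemma~\ref{l:price}(a), the three nearest of them have prices $C\lambda(w\wedge\bar m)$, $C\lambda(w\wedge\bar m)$ and $C\lambda\bar\ell$, and the bound follows. From now on $\tau>\tau_0$, so that $\lambda\tau/2<\sigma\le\lambda\tau$.

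\emph{Step 1: a quiet period.} Let $M$ be the largest possible number of particles in $B(0,3)$, and let $T_i:=(\tau/2)^{36^{-i}}$. For some $i\in\{0,\dots,M\}$, no particle arrives in $B(0,3)$ during $(\lambda T_{i+1},\lambda T_i]$. Fix this $i$, and put
\[
T:=T_i,\qquad\delta:=T^{-2/3},\qquad Y:=X_{\lambda T}.
\]
Then $Y$ is $\delta$-fine, and $\delta$ is as small as we wish if $\tau_0$ is large. Call the particles of $Y$ \emph{early}. Those in $B(0,3)$ arrived by time $\lambda T^{1/36}$.

\emph{Step 2: the contacts.} Let $b_1,\dots,b_p$ be the particles that change $H_s$ during $(\lambda T,t]$, in order of arrival. Since $\sigma>\lambda T$, we have $p\ge1$. Lemma~\ref{l:late} applies, with $H^p=H_t$. Call \emph{contacts} the $b_k$ and the three early particles nearest to $0$. When $b_k$ is added to the three nearest particles of $Y_{k-1}$, the largest of the four gaps is $e_k$. So the gaps of the $p+3$ contacts are, in some order, the numbers $\gamma_1,\gamma_2,\gamma_3$ of the defining family $Y_p$, and $e_1,\dots,e_p$.

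Let $\tau_k\in[T,\tau]$ be the dyadic number such that $b_k$ arrives in $(\lambda\tau_k/2,\lambda\tau_k]$, and put $\delta_k:=(\tau_k/2)^{-2/3}$. Just before this arrival the configuration is $\delta_k$-fine. In particular $r(H^{k-1})\le\delta_k$. Let $w_k\le\eta$ be the least dyadic upper bound of $\max(e_k,\tau^{-2})$. We claim that
\begin{equation}\label{e:product}
\prod_{k=1}^p\frac{w_k}{\delta_k}\le C\min(\bar q^{-2/3},\tau^2).
\end{equation}
Indeed, $\prod_k\delta_k\ge\tau^{-2}$ because $p\le3$. So the product is always at most $\tau^2$, and it is at most $2$ if some $e_k<\tau^{-2}$. Otherwise $w_k\le2e_k$ for all $k$, and Lemma~\ref{l:late} gives the claim.

Each contact thus lies in an annulus $U(0,w^*)$, and the widths $w^*$ are, in some order, the three bounds in \eqref{e:three} and $w_1,\dots,w_p$.

\emph{Step 3: the witnesses.} Lemma~\ref{l:second} gives a grid point $x'$, one of at most $C\delta^{-3/2}$ possible ones, and three early particles in $U(x',10\delta)$. Call them the \emph{witnesses}. At least one witness is not a contact. Up to time $\lambda T$ we have $d_{X_s}(x')\ge1-\eta$.

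\emph{Step 4: prices.} Fix $i$, $p$, the $\tau_k$ and $w_k$ subject to \eqref{e:product}, the assignment of widths to contacts, and the identifications between witnesses and contacts. There are at most $C(\log\tau)^6$ choices. Fix also $x'$. Lemma~\ref{l:price} gives the following prices, up to constants.
\begin{center}
\begin{tabular}{llll}
\hline
particle & rate & duration & price\\
\hline
$b_k$ & $w^*\delta_k^{1/2}$ & $\lambda\delta_k^{-3/2}$ & $\lambda w^*/\delta_k$\\
early contact, not a witness & $w^*$ & $\lambda T^{1/36}$ & $\lambda T^{1/36}w^*$\\
early contact and witness & $w^*\delta^{1/2}$ & $\lambda T^{1/36}$ & $\lambda T^{1/36}w^*\delta^{1/2}$\\
witness, not a contact & $\delta$ & $\lambda T^{1/36}$ & $\lambda T^{1/36}\delta$\\
\hline
\end{tabular}
\end{center}
At most six early particles occur, and the powers of $\delta$ from the witnesses have product at most $\delta^2$. By Lemma~\ref{l:chain} and \eqref{e:product}, the probability for these choices, summed over $x'$, is at most
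\[
Ce^{-c\lambda}\,\delta^{-3/2}\,\delta^2\,T^{1/6}\,(w\wedge\bar m)^2\,\bar\ell\,\min(\bar q^{-2/3},\tau^2).
\]
Finally $\delta^{1/2}T^{1/6}=T^{-1/6}\le C\tau^{-2\kappa}$, with $\kappa:=36^{-M}/12$. One factor $\tau^{-\kappa}$ absorbs the number of choices.
\end{proof}

\section{Proof of Theorem~\ref{t:early}}\label{s:early}

Put $\eps:=t^{-2/3}$ and $j:=j_{X_t}(0)$. By \eqref{e:local} and translation invariance, $\E[j^{3/2}]\le C$. So we may assume that $t$ is large. By H\"older's inequality and Lemma~\ref{l:small}(a), the classes with $\lambda>\sqrt t$ contribute at most $Ce^{-c\sqrt t}$ to $\E[j]$, and we discard them.

\emph{The upper bound.} Integrating the tail bound of Proposition~\ref{p:class}, and using $\bar m^{3/2}\bar\ell=\bar r^{5/2}\bar q^{2/3}$, we get
\[
\E[j;\cE]\le Ce^{-c\lambda}\tau^{-\kappa}\,\bar r^{5/2}\min(1,\tau^2\bar q^{2/3}).
\]
By Lemma~\ref{l:small}(b), the class is empty unless $\bar r\le2\lambda^{2/3}\eps$. For fixed $\bar q$, the values of $\bar r$ form a geometric sequence. So the classes with given $\lambda,\tau,\bar q$ contribute at most
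\begin{equation}\label{e:sum}
C\eps^{5/2}\,e^{-c\lambda}\,\tau^{-\kappa}\min(1,\tau^2\bar q^{2/3}).
\end{equation}
The sum of the last factor over dyadic $\bar q\le1$ is at most $C\log\tau$. Hence \eqref{e:sum} is summable over dyadic $\lambda,\tau,\bar q$, and $I(t)\le C\eps^{5/2}=Ct^{-5/3}$.

\emph{The truncation.} By \eqref{e:sum}, the classes with $\max(\lambda,\tau,1/\bar q)>K$ contribute $o(1)\,\eps^{5/2}$ as $K\to\infty$, uniformly in $t$. On the other classes, $\sigma\le K^2$ and $\bar\ell=\bar r\bar q^{-1/3}\le2K\eps$. There Lemma~\ref{l:poly}(c) gives $N_\Lambda(t)\ge3$ as soon as $\Lambda\ge2K^2$. By Proposition~\ref{p:class}, each of these classes satisfies
\[
\E\bigl[(j-\Lambda\eps^{-1/2})_+;\cE\bigr]\le CK^2\Lambda^{-3}\eps^{3/2}\,\bar\ell ,
\]
and the sum of these bounds is at most $C(K)\Lambda^{-3}\eps^{5/2}$. Let $t\to\infty$, then $\Lambda\to\infty$, and then $K\to\infty$. \qed

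\section{An isolated hole}\label{s:funnel}

Fix unit vectors $n_1,n_2,n_3$ with $0$ interior to their convex hull, and fix $g\in(0,\infty)^3$. The triangle $\triangle:=\{v:n_i\cdot v\le g_i,\ i=1,2,3\}$ has inradius $\mu=\sum_i\alpha_ig_i$ and area $|\triangle|=\Sigma(n)\mu^2$. Put
\[
\beta:=\frac{2\sqrt2}{\pi\sqrt\mu},\qquad y_i^\eps:=(1+\eps g_i)\,n_i .
\]
In this section the implied constants may depend on $n$, $g$ and the number $\eta_1$ below.

\begin{lemma}[The funnel]\label{l:funnel}
Fix $\eta_1>0$, and consider configurations $X$ with $X\cap B(0,1+\eta_1)=\{y_1^\eps,y_2^\eps,y_3^\eps\}$. Let $J_X$ be the total flux into the hole containing $0$. For small $\eps$ we have $J_X=O(\eps^{3/2})$. If $\eps\to0$ and $\Phi_X\to0$, then
\[
\eps^{-3/2}J_X\to\beta|\triangle|,\qquad\eps^{1/2}j_X(0)\to\beta .
\]
\end{lemma}

\begin{proof}
Fix a small $z_0$. For $0\le z\le z_0$, let $S_z$ be the component of $0$ in the section of $\widetilde\Omega_X$ at height $z$, and put $h=h(z):=\eps\mu+z^2/2$. Near $0$, the section is given by
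\[
n_i\cdot x<\bigl(\eps g_i+\tfrac12z^2+\tfrac12|x|^2\bigr)(1+O(\eps)),\qquad i=1,2,3 .
\]
So $S_z/h$ is a curvilinear triangle, within $O(h)$ in the $C^1$ sense of a triangle with normals $n_i$ and inradius $1$. In particular $|S_z|=(1+O(h))\Sigma(n)h^2$, the perimeter of $S_z$ is $O(h)$, and its sides move with normal speed $O(z)$ as $z$ varies. By Proposition~\ref{p:pde}(a) at $P=(0,z)$, we have $|\nabla u|=O(h^{-1/2})$ on $S_z$. Hence $J_X=O(\eps^{3/2})$, and the oscillation of $u$ on $S_z$ is $O(h^{1/2})$.

Proposition~\ref{p:pde}(c), applied to functions of $z$ supported in the funnel, gives $\int_{S_z}\partial_zu=J_X$. The mean $\bar u(z)$ of $u$ over $S_z$ therefore satisfies
\[
\bar u'(z)=\frac{J_X}{|S_z|}+O\Bigl(\frac{h\cdot z\cdot h^{1/2}}{|S_z|}\Bigr)=\frac{J_X}{|S_z|}+O(1),
\]
the error coming from the motion of the sides. Since $\bar u(0)=0$,
\[
\bar u(z_0)=J_X\int_0^{z_0}\frac{dz}{|S_z|}+O(z_0).
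\]
Integration along vertical lines and Proposition~\ref{p:pde}(c) give $\int_{S_{z_0}}(1-u)^2\le C\Phi_X$, so $\bar u(z_0)\to1$. Moreover $\int_0^{z_0}h^{-2}dz\sim\frac\pi{2\sqrt2}(\eps\mu)^{-3/2}$. Letting $z_0\to0$ afterwards, we obtain the first limit.

The functions $\eps^{-1/2}u(\eps x,\eps z)$ have uniformly bounded gradients in the rescaled funnels, which converge to the prism $\triangle\times\R$. Any subsequential limit is a Lipschitz harmonic function on the prism, odd in $z$, with Neumann boundary condition. Its coefficient along a Neumann eigenfunction of $\triangle$ with eigenvalue $k^2>0$ is a multiple of $\sinh kz$, and so vanishes. The limit is thus $\beta'z$ for a constant $\beta'$, and $\eps^{1/2}j_X(\eps x)\to\beta'$ boundedly in the interior of $\triangle$. The first limit forces $\beta'=\beta$.
\end{proof}

\begin{definition}[Sealed configurations]
A configuration $X$ is \emph{sealed} by a triple $n$ of unit vectors if $X\cap\overline B(0,1)=\{n_1,n_2,n_3\}$ and $d_X<1$ on $\overline B(0,2)\setminus\{0\}$.
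\end{definition}

In that case $0$ is interior to the convex hull of $n$. Otherwise $d_X$ would increase from $0$ along a direction $e$ with $n_i\cdot e\le0$ for all $i$.

\begin{lemma}[Survival of an isolated hole]\label{l:survive}
Let $X$ be sealed by $n$, and let $X^\eps\to X$, where $X^\eps$ contains the three points $y_i^\eps$. With $t=\eps^{-3/2}$ and with $T,\Lambda$ fixed,
\[
\E_{X^\eps}\bigl[\eps^{1/2}j_{X_{t-T}}(0)\wedge\Lambda\bigr]\ \to\ (\beta\wedge\Lambda)\,e^{-\beta|\triangle|}\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
For small $\eps$, the only available points in $\overline B(0,2)$ are those of the hole containing $0$, which has diameter $O(\eps)$. So the hypothesis of Lemma~\ref{l:funnel} holds, with a fixed $\eta_1$, until the time $\zeta$ of the first arrival in this hole. That arrival makes $0$ unavailable. The function $F(s):=\Prob_{X^\eps}[\zeta>st]$ satisfies
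\[
F(s)=1-\int_0^s\E_{X^\eps}\bigl[t\,J_{X_{s't}};\ \zeta>s't\bigr]\,ds' .
\]
By Lemma~\ref{l:small}(c), $\Phi_{X_{s't}}\to0$ in probability for each $s'>0$. Lemma~\ref{l:funnel} and bounded convergence give $F(s)=1-\beta|\triangle|\int_0^sF+o(1)$, uniformly on $[0,1]$. By Gronwall's lemma, $F(s)\to e^{-\beta|\triangle|s}$ uniformly on $[0,1]$. Apply the second limit of Lemma~\ref{l:funnel} at time $t-T$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $\eps:=t^{-2/3}$, fix $\Lambda$, and put
\[
I_\Lambda(t):=\E\Bigl[\bigl(j_{X_t}(0)\wedge\Lambda\eps^{-1/2}\bigr)\binom{N_\Lambda(t)}3\Bigr].
\]
For large $t$ we have $N_\Lambda(t)\le6$. By Lemmas~\ref{l:price}(a) and~\ref{l:chain}, the event $\{0\in A_{X_t},\,N_\Lambda(t)\ge4\}$ has probability $O(\eps^4)$. So $I_\Lambda(t)$ differs by $O(\eps^{7/2})$ from the truncated expectation in Theorem~\ref{t:early}. We compute the limit of $t^{5/3}I_\Lambda(t)$.

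\emph{Step 1: inserting the contacts.} Use the notation of Section~\ref{s:constant}, and write $X^\eps,W^\eps$ for $X^{y^\eps,s},W^{y^\eps,s}$, including $\eps=0$. Three applications of the compensation formula, in polar coordinates, give
\begin{equation}\label{e:mecke}
t^{5/3}I_\Lambda(t)=(1+O(\eps))\int\E\Bigl[W^\eps\bigl(\eps^{1/2}j_{X^\eps_t}(0)\wedge\Lambda\bigr)\Bigr]\,dg\,dn\,ds .
\end{equation}
The integral is over $g\in(0,\Lambda]^3$, all triples $n$ of unit vectors, and $0<s_1<s_2<s_3\le\Lambda$. Apply the $L^{3/2}$ bound of Lemma~\ref{l:price}(a) successively to $n_3$, $n_2$ and $n_1$. It gives
\[
\int\E\bigl[(W^\eps)^{3/2};\ 0\in A_{X^\eps_{s_3-}}\bigr]\,dn\le C .
\]
Hence replacing $W^\eps$ by $W^\eps\wedge K$ changes \eqref{e:mecke} by at most $C(\Lambda)K^{-1/2}$, uniformly in small $\eps$.

\emph{Step 2: bounded times.} The configuration $X^0_{s_i-}$ does not depend on $n_i$, and almost surely it has no particle at $0$. So, for almost every $n$, almost surely $d_{X^0_{s_i-}}(n_i)\ne1$ for each $i$. Apply Proposition~\ref{p:process} between the insertion times, and Proposition~\ref{p:pde}(d) at those times. For almost every $(g,n,s)$ and every fixed $T>\Lambda$, we obtain
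\[
(W^\eps,X^\eps_T)\to(W^0,X^0_T)\quad\text{in probability}.
\]

\emph{Step 3: sealing.} Suppose that $W^0>0$, so that the three insertions take place, and that $X^0_\infty\cap B(0,1)=\emptyset$. We claim that almost surely $X^0_T$ is sealed by $n$ for all large $T$. Almost surely, no position of a point of $\Pi$ lies on $\partial B(0,1)$, or on a unit circle through two other points chosen among the $n_i$ and the positions of points of $\Pi$. By Lemma~\ref{l:small}(c), $d_{X^0_\infty}\le1$ everywhere. A point where equality holds is at distance $1$ from three particles, since otherwise the distance could be increased. These particles must be the $n_i$, so the point is $0$. As $B(0,3)$ receives only finitely many particles, the claim follows.

\emph{Step 4: the limit.} Apply the Markov property at time $T$ in \eqref{e:mecke}, with the weight truncated at $K$. The event $\{W^0=0\}$ contributes nothing in the limit. Let $W^0>0$. If $X_T^0$ is sealed, then by Step~2 and Lemma~\ref{l:survive} the conditional expectation of $\eps^{1/2}j_{X^\eps_t}(0)\wedge\Lambda$ tends in probability to $(\beta\wedge\Lambda)e^{-\beta|\triangle|}$. If $X^0_T$ meets $B(0,1)$, it tends to $0$. By Step~3, the probability of the remaining case tends to $0$ as $T\to\infty$. Let $\eps\to0$, $T\to\infty$ and $K\to\infty$, in this order. Then
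\[
\lim_{t\to\infty}t^{5/3}I_\Lambda(t)=\int\E\bigl[W^0;\ X^0_\infty\cap B(0,1)=\emptyset\bigr]\,(\beta\wedge\Lambda)\,e^{-\beta|\triangle|}\,dg\,dn\,ds ,
\]
over the same domain as in \eqref{e:mecke}. By Theorem~\ref{t:early} and monotone convergence as $\Lambda\to\infty$,
\[
\lim_{t\to\infty}t^{5/3}I(t)=\int\rho(n)\int_{(0,\infty)^3}\beta e^{-\beta|\triangle|}\,dg\,dn\ <\ \infty .
\]
The image of $dg$ under $g\mapsto\mu$ is $\mu^2d\mu/(2\alpha_1\alpha_2\alpha_3)$. So the inner integral equals
\[
\frac{\pi^{2/3}\,\Gamma(5/3)}{6\,\alpha_1\alpha_2\alpha_3\,\Sigma(n)^{5/3}} .
\]
Since $\theta'=\frac\pi4I$, we get $t^{5/3}\theta'(t)\to\frac23\cJ$, with $\cJ$ as in \eqref{e:constant}. Integration gives $t^{2/3}(\theta(\infty)-\theta(t))\to\cJ$.

\emph{Step 5: positivity.} Let $n$ be close to an equilateral triple, and let $s_3\le1$. Consider the event that only the inserted particles arrive in $B(0,3)$ up to time $1$, and that the next three arrivals in $B(0,3)$ fall one in each of the discs $B(-\frac32n_i,\eta)$. These discs are available in turn. The total rate in $B(0,3)$ is bounded by \eqref{e:local}, and the flux is at least $1/L$ on the available set. So the event has probability at least $c$, and on it $W^0\ge L^{-3}$. The closed unit discs about the $n_i$ cover $B(0,1)$, except for small neighbourhoods of the points $-n_i$, and those are covered by the discs about the three later particles. Hence no particle ever arrives in $B(0,1)$. Thus $\rho\ge c$ on an open set of triples, and $\cJ>0$. \qed

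\section{Remarks}\label{s:remarks}

\emph{The constants.} The exponent $\kappa$ of Proposition~\ref{p:class} is extremely small, and only its positivity is used. The height $L$ enters \eqref{e:constant} only through $\rho$, which depends on the early history of the deposit. We have no closed form for $\rho$.

\emph{What is not proved.} We give no error term in Theorem~\ref{t:main}. The model is the steady-state one: it neglects the relaxation time of the concentration, and hydrodynamic interactions, which are expected to alter the kinetics \cite[Section~V]{TTVV}. Lemmas~\ref{l:late} and~\ref{l:price}(b) use that the substrate is two-dimensional, so the exponents predicted in \cite{Kr} for higher dimensions are not covered.

\appendix

\section{Proof of Proposition~\ref{p:pde}}\label{s:appendix}

We omit the subscript $X$.

\subsection{Existence, uniqueness and part (b)}

Every vertical section of $\Omega$ is an interval ending at height $L$. If $\psi$ vanishes at that height, then $\int\psi^2dz\le L^2\int(\partial_z\psi)^2dz$ on almost every section. Since $|\nabla\chi|=\chi/(4L)$, it follows that, when $\chi\nabla\psi\in L^2(\Omega)$,
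\begin{equation}\label{e:coercive}
\int_\Omega\nabla\psi\cdot\nabla(\chi^2\psi)\ \ge\ \tfrac12\int_\Omega\chi^2|\nabla\psi|^2 .
\end{equation}

Minimize the Dirichlet integral on $\Omega\cap\{|x|<k\}$ under the two Dirichlet conditions, which the function $z/L$ satisfies. By truncation the minimizer $u$ takes values in $[0,1]$. Testing with $\xi^2(u-z/L)$, where $\xi(x)$ is a cutoff, bounds its energy above each unit square by $C$. A weak limit as $k\to\infty$ solves \eqref{e:pde}. The same local energy bound holds for every solution. So test functions with the weight $\chi^2$ are admissible, and \eqref{e:coercive} gives uniqueness.

For $\phi\ge0$ vanishing at height $L$, we have $\int_\Omega\partial_z\phi\le0$. Hence, for $\psi:=(z/L-u)_+$, the left side of \eqref{e:coercive} is at most $0$. So $u\ge z/L$, which gives (b).

The odd part of a function in $H^1(\widetilde\Omega)$ vanishes on $A\times\{0\}$. The odd extension of $u$ is therefore a weak solution of the Neumann problem in $\widetilde\Omega$, away from $|z|=L$. In particular it is harmonic.

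\subsection{The gradient bound}

The function $f(x)-|x|^2$ is a minimum of concave functions. By mollifying $f$ and subtracting small constants, chosen by Sard's theorem, we obtain smooth $f_k\le f$ that converge uniformly to $f$, satisfy $D^2f_k\le2\,\mathrm{Id}$, and have $0$ as a regular value. Put $F_k:=z^2+f_k(x)$. The sets $\Omega_k:=\{F_k>0\}$ have smooth boundaries, and they exhaust $\widetilde\Omega$ in $B(P,3R/2)$.

Let $v_k$, with $|v_k|\le1$, minimize the Dirichlet integral on $\Omega_k\cap B(P,3R/2)$ among functions equal to $u$ outside $B(P,R)$. A subsequence converges locally smoothly to a function $v$ that equals $u$ outside $B(P,R)$ and has at most the energy of $u$. Since $v-u$ is a test function for $u$, this forces $\nabla v=\nabla u$. So it suffices to bound $\nabla v_k$. Inside $B(P,R)$, the function $v_k$ is harmonic and smooth up to $\partial\Omega_k$, where $\nabla F_k\cdot\nabla v_k=0$.

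Let $R':=3R/4$, and take $k$ so large that $F_k(P)>R'^2$. On the closure of $\Omega_k\cap B(P,R')$, put
\[
G:=|\nabla v_k|^2,\qquad\xi(Q):=R'^2-|Q-P|^2,\qquad\Theta:=\xi^2G+12R'^2v_k^2 .
\]
We have $\Delta(v_k^2)=2G$ and
\[
\Delta(\xi^2G)=2\xi^2|D^2v_k|^2+8\xi\,D^2v_k(\nabla\xi,\nabla v_k)+G\,\Delta(\xi^2)\ge-(6|\nabla\xi|^2+12\xi)G\ge-24R'^2G .
\]
So $\Theta$ is subharmonic. Let $Q\in\partial\Omega_k$. Differentiating the boundary condition along the tangent vector $\nabla v_k$ gives
\[
\nabla F_k\cdot\nabla G=-2D^2F_k(\nabla v_k,\nabla v_k)\ge-4G .
\]
Also $R'^2<F_k(P)\le\nabla F_k(Q)\cdot(P-Q)+|P-Q|^2$, that is, $\nabla F_k\cdot\nabla\xi>2\xi$ at $Q$. Hence $\nabla F_k\cdot\nabla\Theta>0$ at $Q$ if $\xi G>0$ there. As $\nabla F_k$ points into $\Omega_k$, such a point is not a maximum of $\Theta$. The maximum is therefore attained where $\xi G=0$, and $\xi^2G\le12R'^2$ throughout. On $B(P,R/2)$ we have $\xi\ge5R^2/16$, which proves (a).

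\subsection{Green's formula}

By (a), for $(x,z)\in\widetilde\Omega$ with $0\le z\le1/2$,
\begin{equation}\label{e:section}
|\nabla u(x,z)|\le C+C\sum_{a\in X\cap B(x,2)}\bigl(|x-a|^2+z^2-1\bigr)^{-1/2}.
\end{equation}
So the functions $(\mathbf 1_\Omega\,\partial_zu)(\cdot,z)$ are bounded in $L^{3/2}$ on unit squares. They converge to $j$ almost everywhere as $z\downarrow0$, hence in $L^1_{\mathrm{loc}}$. Let $\xi$ be $0$ on $[0,1]$, linear on $[1,2]$ and $1$ on $[2,\infty)$. Testing the equation with $\phi\,\xi(z/s)$ and letting $s\downarrow0$ gives the identity in (c). By a cutoff, it extends to $\phi=\chi^2(u-1)$, for which its right side is $\Phi_X$. The energy bound in (c) now follows from \eqref{e:coercive}.

\subsection{Continuity and locality}

Let $X_k\to X$. Along a subsequence, $u_{X_k}$ converges locally smoothly in $\widetilde\Omega$, and up to $\{z=L\}$, to a function $v$ that satisfies \eqref{e:section} and the local energy bound. The gradients, extended by $0$, converge weakly in $L^2_{\mathrm{loc}}$. Let $\phi$ be a test function for $\Omega$ that vanishes for small $z$, extended by $0$ above height $L$. For small $s>0$, the translate $\phi(x,z+s)$ is a test function for $\Omega_{X_k}$ as soon as $|f_{X_k}-f|<s^2$ on the projection of its support. Letting $k\to\infty$ and then $s\downarrow0$, we get $\int_\Omega\nabla v\cdot\nabla\phi=0$. Only such test functions were used for Green's formula, so that formula holds for $v$ too. Apply it to $u$ and to $v$ with $\phi=\chi^2(u-v)$, which vanishes on $A\times\{0\}$. Then \eqref{e:coercive} gives $v=u$. This proves (d); the convergence in $L^1_{\mathrm{loc}}$ follows from the uniform $L^{3/2}$ bound.

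For (e), we may take $x=0$ and $R\ge4$. Suppose first that $s=0$. The two domains then agree above $B(0,R)$. Let $\psi:=u_X-u_{X'}$ there, and test with $\xi^2\chi^2\psi$, where the cutoff $\xi$ equals $1$ on $B(0,R-1)$. By \eqref{e:coercive} for $\xi\psi$ and the local energy bound, the energy of $\psi$ above $B(0,3)$ is at most $Ce^{-cR}$. For $h\le1/4$, the mean value property gives $|j_X-j_{X'}|\le Ch^{-3/2}e^{-cR}$ on $B(0,1)\cap\{d_X\ge1+h\}$. By \eqref{e:section}, the rest of $B(0,1)$ carries flux at most $C\sqrt h$ for both configurations. Taking $h$ exponentially small in $R$ proves (e) for $s=0$.

Finally, let $\omega(s)$ be the supremum of $\bigl(\int_{B(0,1)}|j_X-j_{X'}|-Ce^{-cR}\bigr)_+$ over all $X,X',R$ with $|f_X-f_{X'}|\le s$ on $B(0,R)$. If $\omega(0+)>0$, then compactness of $\cX^2\times[0,\infty]$ and (d) would give a counterexample to the case $s=0$. \qed

\end{document}
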